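# Certifying Quantum Gates beyond Minimal Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Promise problems for finite automata give sound tests of quantum gates, but the known soundness proofs assume that the memory of the device has exactly the dimension of the target. We show that an upper bound on the memory is enough. For any universal gate set in dimension $d=2^n$, we give a promise problem such that every automaton that solves it with memory dimension $D<d(d+1)/2$ contains a logical register on which all gate sequences act as intended. The infidelity is linear in the failure probability, with a universal constant. The threshold is exact: at $D=d(d+1)/2$, no test with a single final measurement is sound. We then show that one extra qubit and one mid-circuit measurement give soundness for every finite $D$. The tolerated noise scales as $D^{-O(1/d)}$, which is optimal up to the constant in the exponent. In particular, gates can be certified against any device with $m$ qubits of memory by circuits of size $\mathrm{poly}(m)$ on $\lceil\log_2 m\rceil+1$ qubits.

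## 1 Introduction

A test of quantum gates is sound if only good implementations can pass it. When a classical user interacts with a single black box, soundness needs an assumption, since an unrestricted classical machine can imitate any quantum one. A natural choice is to limit the memory of the box.

Schroeder, Vieira, Nöller, Miklin and Gachechiladze [1] formulated such tests as promise problems for finite automata. They proved memory separations between quantum and classical automata, determined all two-state quantum automata that solve a family of unary problems, and studied robustness numerically. Their work builds on quantum system quizzing, which has linear robustness for a single-qubit gate [2]. Quizzing also certifies multi-qubit universal gate sets, with a robustness exponent that is not explicit [3]. Recently it was made resistant to preparation and readout errors for a qubit, and demonstrated experimentally [4].

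These results, like the earlier gate tests of Ref. [5], concern *minimal* automata: the device is assumed to have the dimension of the target. One leakage level, or one bit of hidden classical memory, voids the guarantee. In prepare-and-measure experiments, self-testing up to a change of basis is in fact impossible once a single extra level is allowed [6].

Loose memory bounds have been used for other purposes. They rule out classical devices [7, 8], and Malavolta and Mour [9] use them to generate claw states against quantum adversaries. These protocols do not bound the fidelity of the channels that execute given gate instructions. Self-testing a single device without a memory bound relies on computational assumptions [10].

In this work, we prove soundness for automata that are far from minimal. We determine exactly how much memory can be tolerated when the device is measured once (Results 1 and 2). We then show that a mid-circuit measurement allows any finite amount (Result 3), with an optimal order for the exponent of the noise tolerance (Result 4). The reason is that a finite memory, after reading a few random gates, can depend on the ideal state only through a polynomial of low degree. A rare measurement outcome isolates the linear part of this polynomial, and a linear memory that passes the test must hold a quantum register.

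Section 2 defines the models and the notion of certification. Section 3 presents the two tools on which the proofs rest. Section 4 treats automata that are measured once, and Section 5 treats arbitrary finite memory. Section 6 gives a summary and open questions. The longer proofs are in the Appendix.

## 2 Preliminaries

We write $M_d$ for the complex $d\times d$ matrices, $\mathrm{Ad}_U(X)=UXU^\dagger$, and $\hat\chi=|\chi\rangle\langle\chi|$. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. A reflection is a Hermitian unitary. Throughout, $d=2^n$ with $n\ge1$. The letter $C$ denotes universal constants, independent of all dimensions and of the gate set.

**Definition 1.** A *quantum model with memory $D$* over a finite alphabet $\Sigma$ consists of a state $\rho\in M_D$, a channel $\Lambda_\sigma$ on $M_D$ for each $\sigma\in\Sigma$, and a measurement. The measurement is a pair of completely positive (CP) maps $\mathcal I_0,\mathcal I_1$ whose sum preserves the trace. For words, $\Lambda_{w\sigma}=\Lambda_\sigma\Lambda_w$.

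Deterministic, probabilistic and quantum finite automata with at most $D$ states are special cases. The memory includes everything, classical or quantum, that carries information from one symbol to the next. Nothing else is assumed about the model.

The *target* is a system of qubits, of total dimension $N$, that starts in $|0\rangle$. Its gates $U_\sigma$ form a universal set, closed under inverses up to phases, and its measurement is the projective $Z$ measurement of the first qubit. We set $U_{w\sigma}=U_\sigma U_w$.

A large model cannot be unitarily equivalent to a small target. We therefore use encoding and decoding maps, as in device-independent gate certification [11].

**Definition 2.** A *register* of dimension $d$ consists of channels $\mathcal R:M_d\to M_D$ and $\mathcal E:M_D\to M_d$, together with a choice between $\tilde U_w=U_w$ for all $w$ and $\tilde U_w=\bar U_w$ for all $w$. Its infidelity on a word $w$ with target $U_w\in\mathrm U(d)$ is
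$$
\mathrm{inFid}(w)=1-F_e\big(\mathcal E\,\Lambda_w\,\mathcal R\,\mathrm{Ad}_{\tilde U_w^\dagger}\big),
$$
where $F_e$ is the entanglement fidelity with the identity channel.

The average gate infidelity is $\frac{d}{d+1}\mathrm{inFid}(w)$. Complex conjugation is the usual unobservable freedom.

It is essential that the *same* pair $(\mathcal R,\mathcal E)$ serves all words, including the empty one. For a single word, the decoder could absorb the gate [12]. If $D=d$ and all infidelities vanish, then $\mathcal R$ and $\mathcal E$ are mutually inverse unitary channels, and we recover the equivalence of gates used in Refs. [1–3].

Finally, we fix a compiler of accuracy $\delta$. It assigns to each $g\in\mathrm U(N)$ a word $[g]$ whose unitary is within $\delta$ of $g$, up to a phase. It also assigns to each pure state $\psi$ a word $[\psi]$ that prepares $\psi$ within distance $\delta$. Both assignments are measurable and take finitely many values. For standard gate sets such as Clifford+$T$, the words have length $\mathrm{poly}(N,\log(1/\delta))$ [13]. The accuracy affects only whether the target passes our tests, and plays no role in soundness.

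## 3 Polynomial and linear memory states

To prepare a state $\psi\in\mathbb C^N$, the user draws independent Haar-random $g_1,\dots,g_L\in\mathrm U(N)$ and sends the word
$$
\mathrm{Prep}_L(\psi)=[g_1^{-1}\cdots g_L^{-1}\psi]\,[g_1]\cdots[g_L].
$$
This is Kilian's randomization of a group product [14]. The target ends within $(L+1)\delta$ of $\psi$. Let $\rho_L(\psi)$ be the memory state of an arbitrary model after this word, averaged over the $g_i$.

The square-integrable functions on pure states split into pairwise inequivalent irreducible representations $\mathcal H_k$ of $\mathrm U(N)$, for $k\geq0$. Their dimensions [15] increase with $k$ and equal
$$
n_k=\frac{2k+N-1}{N-1}\binom{N+k-2}{k}^2. \tag{1}
$$
The sum $\mathcal H_0\oplus\dots\oplus\mathcal H_K$ consists of the polynomials of degree $K$ in $\psi$ and degree $K$ in $\bar\psi$, restricted to unit vectors. We call these polynomials of bidegree $(K,K)$.

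**Proposition 1.** *Let $K,L\geq1$ and $\theta=D/\sqrt{n_{K+1}}$. For every model with memory $D$, we have $\rho_L=F+r$, where $F$ is a Hermitian matrix-valued polynomial of bidegree $(K,K)$, the function $r$ has mean zero, and*
$$
\|r(\psi)\|\le\eta:=D\theta^{L-1}\qquad\text{for every }\psi.
$$

The proof, in Appendix A, uses the Fourier argument behind mixing in quasirandom groups [16]. Similar transforms appear in the theory of randomized benchmarking [17]. Here the model need not be close to the target.

Both of our tests use the same *challenge* for a word $w$. The user draws a Haar-random traceless reflection $S$ on $\mathbb C^d$, a uniform sign $s=\pm1$, and a uniform unit vector $\varphi$ with $S\varphi=s\varphi$. The device is asked to prepare $\chi=U_w^\dagger\varphi$, apply $w$, and measure $S$. The correct answer is $s$. The vector $\chi$ is uniformly distributed for every $w$.

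Let $f(\chi)\ge0$ be the memory state before $w$ is applied. It may be subnormalized, with $p=\mathbb E\,\mathrm{Tr}f(\chi)>0$. The readout of $S$ is described by a Hermitian contraction $A_S\in M_D$. The conditional failure probability $\varepsilon_w$ is then given by
$$
p(1-\varepsilon_w)=\mathbb E\,\mathrm{Tr}\Big[\frac{\mathbb 1+sA_S}{2}\,\Lambda_w(f(\chi))\Big]. \tag{2}
$$

**Proposition 2.** *Suppose that a linear map $\mathcal R_0:M_d\to M_D$ satisfies $\mathcal R_0(\hat\chi)\ge f(\chi)$ for all $\chi$, and $\mathbb E\,\mathrm{Tr}\,\mathcal R_0(\hat\chi)\le p+\Delta$. Then there is one register such that, for all words $w$ with a target in $\mathrm U(d)$,*
$$
\mathrm{inFid}(w)\le C\,(\varepsilon_w+\Delta/p).
$$

See Appendices B and C for the proof. The main difficulty is that $\mathcal R_0$ is positive but need not be CP.

## 4 Uniqueness of non-minimal automata

We first take $N=d$ and measure only at the end.

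**Example 1.** For a word $w$, draw a challenge and send $\mathrm{Prep}_L(\chi)\,w\,[V_S]$, where $V_S$ is a fixed unitary with $V_SSV_S^\dagger=Z^{(1)}$. Then measure. The outcome $a$ is correct if $(-1)^a=s$. Let $\varepsilon_w$ be the probability of a wrong outcome.

The target fails with probability at most $(L+2)^2\delta^2$.

**Result 1.** *Let $D<d(d+1)/2$ and $\gamma\in(0,1)$. Choose $L$ with $D^2\theta^{L-1}\le\gamma$, where $\theta^2=4D^2/[d^2(d-1)(d+3)]$. Then every model with memory $D$ has a register such that*
$$
\mathrm{inFid}(w)\le C(\varepsilon_w+\gamma)\qquad\text{for all }w\in\Sigma^*.
$$
*One can always take $L=O(d^3\log(2d/\gamma))$. For $D\le d^2/4$, one can take $L=O(n+\log(1/\gamma))$.*

*Proof.* By Eq. (1),
$$
n_2=\frac{d^2(d-1)(d+3)}{4}=\Big(\frac{d(d+1)}2-1\Big)^2+d-1.
$$
Hence $\theta^2=D^2/n_2\le1-4/[d^2(d+3)]$. Also $n_2\geq d^4/4$, so $\theta\le1/2$ when $D\le d^2/4$. This gives both bounds on $L$.

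Apply Proposition 1 with $K=1$. The polynomial $F(\chi)$ is linear in $\hat\chi$, and so is $\mathcal R_0(\hat\chi)=F(\chi)+\eta\mathbb 1$. This map dominates $f=\rho_L$, and its mean trace is $1+\eta D\le1+\gamma$. Proposition 2, with $p=1$ and $\Delta=\gamma$, completes the proof. ∎

Result 1 is a uniqueness theorem for a promise problem. For $\kappa\in(0,1/2)$, let $A_{\mathrm y}$ contain the words on which the target outputs $0$ with probability at least $1-\kappa$. Let $A_{\mathrm n}$ contain those on which this probability is at most $\kappa$. The target solves $(A_{\mathrm y},A_{\mathrm n})$ with error $\kappa$, and all words of Example 1 satisfy the promise once $\delta$ is small. Letting $\gamma\to0$ and using compactness of the set of registers, we obtain the following.

**Corollary 1.** *Every model with memory $D<d(d+1)/2$ that solves $(A_{\mathrm y},A_{\mathrm n})$ with error $\varepsilon$ has a register with $\mathrm{inFid}(w)\le C\varepsilon$ for all words $w$.*

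Thus a two-qubit gate set can be certified in any memory of dimension up to $9$, and a three-qubit gate set in any memory of dimension up to $35$. Allowing bounded error also removes the ambiguity between $T$ and $ZT$ found for exact promise problems in Ref. [1].

The threshold cannot be improved by any choice of test.

**Result 2.** *There is a model with memory $D=d(d+1)/2$ that reproduces the final-measurement statistics of the target exactly on every word, and in which every register satisfies*
$$
\sup_w\mathrm{inFid}(w)\ge\frac{d-1}{2d}\ge\frac14.
$$

The model runs two copies of the target in the symmetric subspace and measures one of them. Appendix D derives the bound from the limits on quantum cloning.

## 5 Certification with arbitrary finite memory

The model of Result 2 suggests a remedy. If a measurement outcome is rare, then it almost never occurs in two copies at once. Conditioning on it should leave a single copy, as in a heralded single-photon source. We show that this works against every finite memory.

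Let $N=2d$, and call the first qubit the *herald*. We certify the words that act as $\mathbb 1\otimes U_w$, that is, the circuits on the other $n$ qubits. Given $D$ and $\gamma\in(0,1)$, set
$$
K=\Big\lceil(2d-2)\big((2D)^{\frac1{2d-2}}-1\big)\Big\rceil,\qquad t=\frac{\gamma}{(Kd)^4},\qquad L=1+\Big\lceil\log_2\frac{D^2}{\gamma t}\Big\rceil. \tag{3}
$$

**Example 2.** For a word $w$, draw a challenge and proceed as follows.

1. Send $\mathrm{Prep}_L(\psi)$ for $\psi=\sqrt{1-t}\,|0\rangle|0\rangle+\sqrt t\,|1\rangle|\chi\rangle$.
2. Measure the herald. If the outcome is $0$, end the round.
3. Send $w\,[V_S]$, where $V_S(\mathbb 1\otimes S)V_S^\dagger=Z^{(1)}$, and measure again. The outcome $a$ is correct if $(-1)^a=s$.

Let $p$ be the probability of reaching step 3, which does not depend on $w$. Let $\varepsilon_w$ be the probability of a wrong outcome, given that step 3 is reached.

**Result 3.** *For every finite $D$, every model with memory $D$ and $p>0$ has a register of dimension $d$ such that*
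$$
\mathrm{inFid}(w)\le C\Big(\varepsilon_w+\frac{\gamma t}{p}\Big)
$$
*for all words $w$ that act trivially on the herald. In particular, $\mathrm{inFid}(w)\le C(\varepsilon_w+4\gamma)$ whenever $p\ge t/4$.*

The proof is in Appendix E. By Proposition 1, the heralded memory state is essentially a polynomial of degree $K$ in $t$, and its terms of order $0$ and $1$ are linear in $\hat\chi$. We control the other terms with Markov's inequality for polynomials, as in the polynomial method for query complexity [18].

### 5.1 Noise tolerance and efficiency

Take $\delta=\sqrt{\gamma t}/(4(L+2))$. Compilation then changes each amplitude in Example 2 by at most $\sqrt{\gamma t}/4$. So the target has $p\ge9t/16$ and $p\varepsilon_w\le\gamma t/16$.

Now consider a device whose outcome distribution in each round is within total variation distance $\nu=\gamma t/16$ of the target's. It has $p\ge t/2$ and $p\varepsilon_w\le\gamma t/8$, so Result 3 certifies it with infidelity $O(\gamma)$. Since $K\le2d(2D)^{1/(2d-2)}$, the tolerated noise is
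$$
\nu\ \ge\ \frac{\gamma^2}{256\,d^8}\,(2D)^{-\frac2{d-1}}. \tag{4}
$$

In an experiment, the user draws $w$ from any chosen distribution and counts heralds and wrong answers. By the Chernoff bound, $O(1/(\gamma t))$ independent rounds distinguish the devices just described from those with $p<t/4$ or $\mathbb E_w[p\varepsilon_w]>\gamma t/4$. All remaining devices have $\mathbb E_w\,\mathrm{inFid}(w)=O(\gamma)$.

For $D=2^m$ and $d\geq m$, Eq. (3) gives $K=O(d)$. This yields a test that is efficient in the size of the memory.

**Corollary 2.** *Let $m\geq2$, and suppose that a device has at most $m$ qubits of memory, including its classical bits. Then a register of $n=\lceil\log_2m\rceil$ qubits can be certified to mean infidelity $O(\gamma)$, over any chosen distribution of Clifford+$T$ words $w$. The test uses circuits on $n+1$ qubits of size $|w|+\mathrm{poly}(m,\log(1/\gamma))$. The number of rounds and the inverse noise tolerance are $O(m^8/\gamma^2)$.*

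### 5.2 Comparison with classical automata

The power of $D$ in Eq. (4) cannot be avoided.

**Result 4.** *Let $\ell\geq1$ and $\nu\in(0,1)$. There is a probabilistic automaton with at most $(3\ell/\nu)^{4d}$ states that reproduces the target within total variation distance $\nu$ on every sequence of at most $\ell$ gates and measurements. Every register in it has $\mathrm{inFid}(w)\ge1-1/d$ for all nonempty $w$.*

*Proof.* Take a maximal $(\nu/\ell)$-separated set of unit vectors in $\mathbb C^{2d}$ that contains $|0\rangle$. By comparing volumes, it has at most $(1+2\ell/\nu)^{4d}$ points. These are the states of the automaton.

The automaton applies each instruction to its current vector, samples outcomes by the Born rule, and rounds the result to a nearest point. One rounding changes the distribution of all later outcomes of the exact evolution by at most $\nu/\ell$. Introducing the roundings one at a time gives a total error of at most $\nu$. The channels of a classical automaton are entanglement breaking, so $F_e\le1/d$. ∎

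Hence no test of length $\ell$ that is sound for memory $D$ can tolerate all noise of size $3\ell D^{-1/(4d)}$. Our sequences have length $|w|+\mathrm{poly}(d,\log D,\log(1/\gamma))$. For fixed $d$ and $\gamma$, the exponent in Eq. (4) is therefore optimal within a factor of $16$.

| Test | Memory allowed | Measurements per round | Soundness |
|---|---|---|---|
| Ref. [1] | $D=d=2$ | 1 | exact case; robustness numerical |
| Refs. [2, 4] | $D=d=2$ | 1 | explicit bounds |
| Ref. [3] | $D=d$ | 1 | polynomial, exponent not explicit |
| Example 1 | $D<d(d+1)/2$ (sharp) | 1 | $C(\varepsilon_w+\gamma)$ |
| Example 2 | any finite $D$ | 2 | $C(\varepsilon_w+\gamma t/p)$ |

*Table 1: Memory assumptions and guarantees.*

## 6 Summary and Outlook

We have shown that sound gate certification does not require minimal automata. With one final measurement, it is possible exactly when the memory is too small to hold two symmetrized copies of the target state. With a mid-circuit measurement, any finite bound on the memory suffices. In both cases, one encoder and one decoder work for all gate sequences.

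The weaker assumption has costs. Our tests need a universal gate set, and their words have length polynomial in $d$, far longer than the quizzes of Refs. [1–4]. We certify the gates on a register, and make no separate claim about the initial state, the measurement or the herald qubit. We have also not optimized the constant $C$.

Two questions remain open. The first is whether Result 1 can be achieved with circuits of size $\mathrm{poly}(n)$. The second is the exact exponent of the noise tolerance, which lies between $1/(4d)$ and $2/(d-1)$.

# Appendix

## A Memory states after a randomized preparation

*Proof of Proposition 1.* Let $\rho_0(\psi)=\Lambda_{[\psi]}(\rho)$. On $M_D$-valued functions of pure states, define
$$
(\Gamma h)(\psi)=\mathbb E_g\,\Lambda_{[g]}\big(h(g^{-1}\psi)\big).
$$
Then $\rho_L=\Gamma^L\rho_0$ at every point. We use the norm $\|h\|_{L^2}^2=\mathbb E_\psi\|h(\psi)\|_2^2$, for which $\|\rho_0\|_{L^2}\le1$. Since $g^{-1}\psi$ is uniformly distributed, $\Gamma$ maps $L^2$ continuously into the bounded functions. So the expansion of $\rho_L$ in the spaces $\mathcal H_k$ converges uniformly.

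The operator $\Gamma$ preserves $\mathcal H_k\otimes M_D$. It acts there as $\Gamma_k=\mathbb E_g[\pi_k(g)\otimes\Lambda_{[g]}]$, where $\pi_k$ is the representation on $\mathcal H_k$.

Viewed as a $D^2\times D^2$ matrix, a channel has the same Hilbert–Schmidt norm as its Choi matrix. The Choi matrix is positive with trace $D$, so this norm is at most $D$. Applying Plancherel's theorem on $\mathrm U(N)$ to each entry of $\Lambda_{[g]}$ gives
$$
\sum_kn_k\|\Gamma_k\|_2^2\le\mathbb E_g\|\Lambda_{[g]}\|_2^2\le D^2. \tag{5}
$$
In particular, $\|\Gamma_k\|\le\theta$ for all $k>K$.

For an orthonormal basis $(Y_i)$ of $\mathcal H_k$, the sum $\sum_i|Y_i(\psi)|^2$ is invariant and therefore equals $n_k$. So every $h\in\mathcal H_k\otimes M_D$ satisfies $\|h(\psi)\|_2\le\sqrt{n_k}\,\|h\|_{L^2}$.

Let $\rho_{0,k}$ be the components of $\rho_0$. Let $F$ be the part of $\rho_L$ with $k\le K$, and $r$ the rest. Both are Hermitian, because each $\mathcal H_k$ is closed under complex conjugation, and $r$ has mean zero. By Cauchy–Schwarz and Eq. (5),
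$$
\|r(\psi)\|_2\le\theta^{L-1}\sum_{k>K}\sqrt{n_k}\,\|\Gamma_k\|\,\|\rho_{0,k}\|_{L^2}\le D\theta^{L-1}.\qquad∎
$$

## B From positive maps to channels

Let $P$ be uniform over the $d^2$ Hermitian Pauli strings, and let $\Theta$ denote transposition. Call a positive map $\mathcal N:M_d\to M_D$ *normalized* if $\mathrm{Tr}\,\mathcal N(\mathbb 1)=d$. A *strategy* $b$ is a family of Hermitian contractions $b_P\in M_D$. Its loss against $\mathcal N$ is
$$
\lambda(b,\mathcal N)=1-\tfrac1d\,\mathbb E_P\,\mathrm{Tr}[b_P\,\mathcal N(P)]\in[0,2].
$$

A unital positive map $\Phi:M_d\to M_D$ defines the strategy $b_P=\Phi(P)$. Its loss depends on the distribution of $P$ only through $\mathbb E[P\otimes P]=\mathrm{SWAP}/d$. We may therefore replace $P$ by any random Hermitian matrix with this second moment. In particular,
$$
\lambda(\Phi,\mathcal N\mathrm{Ad}_{U^\dagger})=\lambda(\Phi\,\mathrm{Ad}_U,\mathcal N),\qquad\lambda(\Phi,\mathcal N\Theta)=\lambda(\Phi\Theta,\mathcal N). \tag{6}
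$$
For channels $\mathcal E$ and $\mathcal N$, we have $\lambda(\mathcal E^\dagger,\mathcal N)=1-F_e(\mathcal E\mathcal N)$.

The first proposition is a form of the Barnum–Knill bound [19].

**Proposition 3.** *For every normalized positive $\mathcal N$, there is a unital positive $\Phi$, which is CP if $\mathcal N$ is, with the following property. For every random Hermitian $S$ with $\mathbb E[S\otimes S]=\mathrm{SWAP}/d$, and all Hermitian contractions $A_S$,*
$$
\lambda(\Phi,\mathcal N)\le2\big(1-\tfrac1d\,\mathbb E\,\mathrm{Tr}[A_S\mathcal N(S)]\big).
$$

*Proof.* Let $\omega=\mathcal N(\mathbb 1)/d$, with support projector $\Pi$. Set
$$
\Phi(X)=\tfrac1d\,\omega^{-1/2}\mathcal N(X)\,\omega^{-1/2}+\tfrac1d\,\mathrm{Tr}[X]\,(\mathbb 1-\Pi).
$$
By positivity, $\mathcal N(X)$ is supported on $\Pi$, so $\mathcal N(X)=d\,\omega^{1/2}\Phi(X)\omega^{1/2}$.

The form $(A,B)=\mathrm{Tr}[A\omega^{1/2}B\omega^{1/2}]$ is positive semidefinite on Hermitian matrices, and $(A_S,A_S)\le1$. Put $x=\mathbb E(A_S,\Phi(S))=\frac1d\mathbb E\,\mathrm{Tr}[A_S\mathcal N(S)]$. Cauchy–Schwarz gives $x^2\le\mathbb E(\Phi(S),\Phi(S))=1-\lambda(\Phi,\mathcal N)$. Finally, $1-x^2\le2(1-x)$. ∎

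The next proposition is a robust counterpart of the splitting of a Jordan homomorphism into a homomorphism and an antihomomorphism [20]. Its proof uses techniques from Pauli braiding tests [21].

**Proposition 4.** *For every normalized positive $\mathcal N$, there are a channel $\mathcal R$ and a choice $\mathcal R^*\in\{\mathcal R,\mathcal R\Theta\}$ such that $\lambda(b,\mathcal R^*)\le C\lambda(b,\mathcal N)$ for all strategies $b$.*

*Proof.* Let $\varepsilon$ be the least loss against $\mathcal N$, attained by a strategy $b^0$ with $b^0_{\mathbb 1}=\mathbb 1$. We may assume that $\varepsilon$ is below a small universal constant, since otherwise any channel works.

Let $\tau\in\mathcal K\otimes\mathbb C^D$ be the standard purification of $\omega=\mathcal N(\mathbb 1)/d$, where $\mathcal K$ is a copy of its support. The map $\alpha(X)=\frac1d(\omega^{-1/2}\mathcal N(X)\omega^{-1/2})^{\mathsf T}$ into the operators on $\mathcal K$ is unital and positive. It satisfies
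$$
\langle\tau|\alpha(X)\otimes Y|\tau\rangle=\tfrac1d\mathrm{Tr}[Y\mathcal N(X)].
$$
Write $a_P=\alpha(P)$ and $\langle\cdot\rangle=\langle\tau|\cdot|\tau\rangle$, and omit tensor factors of the identity. For any strategy $b$, define
$$
e_b(P):=2-2\langle a_Pb_P\rangle=\|(a_P-b_P)\tau\|^2+\langle\mathbb 1-a_P^2\rangle+\langle\mathbb 1-b_P^2\rangle. \tag{7}
$$
All three terms are nonnegative, and $\mathbb E_Pe_b(P)=2\lambda(b,\mathcal N)$. Put $e=e_{b^0}$, and extend $e$ to Pauli strings with phases by ignoring the phase.

*Step 1: approximate relations.* For operators on $\mathcal K$, let $|X|_\tau=\|X\tau\|$. Since $b^0_P$ is a contraction that commutes with $X$,
$$
|YX|_\tau\le\|Y\|\,|X|_\tau,\qquad|Xa_P|_\tau\le|X|_\tau+\|X\|\sqrt{e(P)}. \tag{8}
$$

Suppose that $P$ and $Q$ commute. On the commutative algebra that they generate, $\alpha$ is CP, so $\alpha=V^\dagger\pi(\cdot)V$ for an isometry $V$ and a representation $\pi$. Then $\alpha(PQ)-a_Pa_Q=V^\dagger\pi(P)(\mathbb 1-VV^\dagger)\pi(Q)V$. Hence
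$$
|a_Pa_Q-\alpha(PQ)|_\tau^2\le\langle\mathbb 1-a_Q^2\rangle\le e(Q). \tag{9}
$$

Suppose that $P$ and $Q$ anticommute. Then $(P\pm Q)/\sqrt2$ are reflections, so the operators $B_\pm=2-(a_P\pm a_Q)^2$ satisfy $0\le B_\pm\le2$. We also have
$$
B_--B_+=2(a_Pa_Q+a_Qa_P),\qquad B_++B_-=2(\mathbb 1-a_P^2)+2(\mathbb 1-a_Q^2).
$$
Using $B_\pm^2\le2B_\pm$, we obtain
$$
|a_Pa_Q+a_Qa_P|_\tau^2\le\langle B_++B_-\rangle\le2e(P)+2e(Q). \tag{10}
$$

Now take five Pauli strings $P,Q,P',Q',R$. Let $\mathfrak e$ be the sum of $e$ over the products of their $31$ nonempty subsets. For independent uniform strings, each product is uniform up to a phase, so $\mathbb E\,\mathfrak e=62\varepsilon$. Write $X\approx Y$ if $|X-Y|_\tau^2\le C\mathfrak e$.

For $G,H$ in the group generated by the five strings and by phases, Eqs. (9) and (10) give
$$
\begin{aligned}
\alpha(G)\alpha(H)&\approx\alpha(GH)&&\text{if }GH=HG,\\
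\alpha(G)\alpha(H)&\approx-\alpha(H)\alpha(G)&&\text{if }GH=-HG.
\end{aligned} \tag{11}
$$
By Eq. (8), these rules may be applied anywhere inside a product of bounded length, a bounded number of times.

*Step 2: the sign operator.* For anticommuting $G,H$, let
$$
J(G,H)=\alpha(G)\alpha(H)\alpha((GH)^\dagger).
$$
This contraction does not depend on the phases of $G$ and $H$, so we may take them Hermitian. Reordering factors with Eq. (11) gives
$$
J(G,H)^2\approx\mathbb 1,\qquad J(G,H)\approx J(H,G),\qquad J(G,H)\approx J(G,GH).
$$
Every Pauli string anticommutes with an even number of $G$, $H$ and $GH$. So $J(G,H)$ commutes, in the sense of $\approx$, with $\alpha$ of every group element.

We claim that $J(G,H)\approx J(G,H')$ whenever $H$ and $H'$ both anticommute with $G$. After replacing $H'$ by a Hermitian multiple of $GH'$ if necessary, we may assume that $H'$ commutes with $H$. Then $Y=HH'$ is Hermitian and commutes with $G$ and $H$. Thus
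$$
J(G,H')=\alpha(G)\,\alpha(HY)\,\alpha(Y(GH)^\dagger)\approx\alpha(G)\,\alpha(H)\,\alpha(Y)^2\,\alpha((GH)^\dagger)\approx J(G,H).
$$

Assume that $P'$ and $Q'$ anticommute, and put $J=J(P',Q')$. If $P$ and $Q$ anticommute, assume also that $R$ anticommutes with both $P$ and $P'$. At least a quarter of all strings $R$ do so. In that case,
$$
J(Q,P)\approx J(P,Q)\approx J(P,R)\approx J(R,P)\approx J(R,P')\approx J(P',R)\approx J,
$$
and hence $a_Qa_P\approx J(Q,P)\,\alpha(QP)\approx\alpha(QP)J$. If $P$ and $Q$ commute, then $a_Qa_P\approx\alpha(QP)=\alpha(PQ)$. In both cases, $Ja_P\approx a_PJ$ and $J^2\approx\mathbb 1$ give
$$
\begin{aligned}
a_Q(\mathbb 1+J)a_P&\approx\alpha(QP)(\mathbb 1+J),\\
a_Q(\mathbb 1-J)a_P&\approx\alpha(PQ)(\mathbb 1-J),\\
a_Q^2(\mathbb 1\pm J)&\approx\mathbb 1\pm J.
\end{aligned} \tag{12}
$$

These relations do not involve $R$, and at least $3/8$ of all pairs $(P',Q')$ anticommute. By averaging, we can fix one such pair for which the squared errors in Eq. (12) have mean at most $C\varepsilon$ over uniform $P$ and $Q$.

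*Step 3: a CP encoding.* Choose the sign so that $\xi=(\mathbb 1\pm J)\tau$ has norm at least $1$. Give $M_d$ the inner product $\mathrm{Tr}[X^\dagger Y]/d$, and define
$$
v=\frac1d\sum_Q|Q^\dagger\rangle\otimes\alpha(Q)\xi\ \in\ M_d\otimes\mathcal K\otimes\mathbb C^D.
$$
The summands do not depend on the phases of the strings $Q$. The last line of Eq. (12) gives $\|v\|^2=\mathbb E_Q\|a_Q\xi\|^2\ge\frac12-C\varepsilon\ge\frac14$.

Let $b$ be any strategy. For the sign $+$, let $W_P$ act by left multiplication with $P$ on $M_d$ and by $b_P$ on $\mathbb C^D$. Reindexing the sum for $v$ by $Q\mapsto QP$ shows that
$$
\|W_Pv-v\|^2=\mathbb E_Q\big\|a_Q(\mathbb 1+J)\,b_P\tau-\alpha(QP)(\mathbb 1+J)\tau\big\|^2.
$$
By Eq. (7), we can replace $b_P\tau$ with $a_P\tau$. The first line of Eq. (12) then gives
$$
\mathbb E_P\|W_Pv-v\|^2\le C(\varepsilon+\lambda(b,\mathcal N)).
$$
For the sign $-$, use right multiplication and the second line of Eq. (12) to get the same bound.

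In either case, $\langle v|\mathbb 1-W_P^2|v\rangle\le4\langle\mathbb 1-b_P^2\rangle\le4e_b(P)$. Since $2(\mathbb 1-W)=(\mathbb 1-W)^2+(\mathbb 1-W^2)$ and $\varepsilon\le\lambda(b,\mathcal N)$, we conclude that
$$
\mathbb E_P\langle v|\mathbb 1-W_P|v\rangle\le C\lambda(b,\mathcal N).
$$

Under $M_d\cong\mathbb C^d\otimes\mathbb C^d$, left and right multiplication are $P\otimes\mathbb 1$ and $\mathbb 1\otimes P^{\mathsf T}$. Let $\Omega$ be the reduced state of $v/\|v\|$ on the relevant factor $\mathbb C^d$ and on $\mathbb C^D$. It does not depend on $b$. The map $\mathcal R_1(X)=d\,\mathrm{Tr}_1[\Omega(X^{\mathsf T}\otimes\mathbb 1)]$ is CP and normalized. We have shown that
$$
\lambda(b,\mathcal R_1^*)\le C\lambda(b,\mathcal N),
$$
where $\mathcal R_1^*=\mathcal R_1\Theta$ for the sign $+$ and $\mathcal R_1^*=\mathcal R_1$ for the sign $-$.

*Step 4: trace preservation.* Since $P^{\mathsf T}=\pm P$, some strategy has loss at most $C\varepsilon$ against $\mathcal R_1$. By Proposition 3, a channel on $\mathbb C^D$ takes $\Omega$ to a state with fidelity at least $1-C\varepsilon$ with the maximally entangled state. So the first marginal of $\Omega$ has at least this fidelity with $\mathbb 1/d$.

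Let $u$ purify $\Omega$. By Uhlmann's theorem, there is a unit vector $u'$ with first marginal $\mathbb 1/d$ and $\|u-u'\|^2\le C\varepsilon$. Its reduced state on $\mathbb C^d\otimes\mathbb C^D$ is the Choi state of a channel $\mathcal R$.

The loss of a strategy is the expectation of an operator $M$ with $0\le M\le2$. For such an operator,
$$
\langle u'|M|u'\rangle\le2\langle u|M|u\rangle+4\|u-u'\|^2.
$$
Hence $\lambda(b,\mathcal R^*)\le C\lambda(b,\mathcal N)$ for all $b$, with the same choice of transposition as for $\mathcal R_1^*$. ∎

## C One register for all words

*Proof of Proposition 2.* The map $\mathcal R_0$ is positive because it dominates $f$. Let $q=\mathrm{Tr}\,\mathcal R_0(\mathbb 1)/d$, so that $p\le q\le p+\Delta$. Then $\mathcal N=\mathcal R_0/q$ is normalized. Put $\varepsilon'_w=\varepsilon_w+\Delta/p$.

Replacing $f(\chi)$ by $\mathcal R_0(\hat\chi)$ can only increase the right side of Eq. (2). Given $S$ and $s$, the mean of $\hat\varphi$ is $(\mathbb 1+sS)/d$. Therefore
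$$
\tfrac1d\,\mathbb E_S\,\mathrm{Tr}\big[A_S\,\Lambda_w\mathcal N(U_w^\dagger SU_w)\big]\ \ge\ \frac{2p(1-\varepsilon_w)}q-1\ \ge\ 1-2\varepsilon'_w. \tag{13}
$$
Now replace $S$ by $\mathbb 1$ with probability $1/d^2$, and set $A_{\mathbb 1}=\mathbb 1$. The lower bound $1-2\varepsilon_w'$ still holds, and $\mathbb E[S\otimes S]=\mathrm{SWAP}/d$.

Let $\mathcal R$ and $\mathcal R^*$ be given by Proposition 4 for $\mathcal N$. Choose $\tilde U_w=U_w$ if $\mathcal R^*=\mathcal R$, and $\tilde U_w=\bar U_w$ otherwise. These choices do not depend on $w$.

Let $\mu$ be any finitely supported distribution on words. Apply Proposition 3 to the map $\mathbb E_\mu[\Lambda_w\mathcal N\mathrm{Ad}_{U_w^\dagger}]$. By Eq. (13), the resulting $\Phi$ has loss at most $4\,\mathbb E_\mu\varepsilon'_w$ against it.

By Eq. (6), this loss equals $\lambda(\beta,\mathcal N)$ for the unital positive map $\beta=\mathbb E_\mu[\Lambda_w^\dagger\Phi\,\mathrm{Ad}_{U_w}]$. Proposition 4 gives $\lambda(\beta,\mathcal R^*)\le C\,\mathbb E_\mu\varepsilon'_w$.

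Use Eq. (6) again, together with $\Theta\,\mathrm{Ad}_U=\mathrm{Ad}_{\bar U}\Theta$. It follows that $\Phi$ or $\Phi\Theta$ has loss at most $C\,\mathbb E_\mu\varepsilon'_w$ against the channel
$$
\mathcal N_\mu=\mathbb E_\mu\big[\Lambda_w\,\mathcal R\,\mathrm{Ad}_{\tilde U_w^\dagger}\big].
$$
Since $\mathcal N_\mu$ is CP, Proposition 3 now gives a unital CP map. Its adjoint is a decoder $\mathcal E_\mu$ with
$$
\mathbb E_\mu\big[\mathrm{inFid}(w)-C\varepsilon'_w\big]\le0.
$$

For fixed $\mathcal R$, the left side is affine in $\mu$ and in the decoder, and the decoders form a compact convex set. By the minimax theorem, every finite set of words has one decoder with $\mathrm{inFid}(w)\le C\varepsilon'_w$ for each of its words. By compactness, one decoder works for all words. ∎

## D The two-copy model

*Proof of Result 2.* The memory is the symmetric subspace of $\mathbb C^d\otimes\mathbb C^d$. The initial state is $|0\rangle^{\otimes2}$, and a unitary $g$ acts as $\Lambda_g=\mathrm{Ad}_{g\otimes g}$. The final measurement is that of the target, applied to the first copy. This reproduces the statistics of every word.

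Consider a register with $\tilde U_w=U_w$. The target gates generate a dense subgroup, so it suffices to bound the Haar average of $F_e(\mathcal E\Lambda_g\mathcal R\,\mathrm{Ad}_{g^\dagger})$. The quantity $d^2F_e$ is the trace of a map as a linear operator on $M_d$. By Haar invariance, the average therefore equals $F_e(\mathcal E'\mathcal R')$, where
$$
\mathcal E'=\mathbb E_g[\mathrm{Ad}_{g^\dagger}\mathcal E\Lambda_g],\qquad\mathcal R'=\mathbb E_g[\Lambda_{g^\dagger}\mathcal R\,\mathrm{Ad}_g].
$$

Let $\mathcal D_x(X)=xX+(1-x)\mathrm{Tr}[X]\mathbb 1/d$. Covariance gives $\mathcal E'(\hat\chi^{\otimes2})=\mathcal D_x(\hat\chi)$ for some $x$, and positivity gives $|x|\le1$. The operators $\hat\chi^{\otimes2}$ span all operators on the memory, so $\mathcal E'=\mathcal D_x\mathrm{Tr}_2$.

Likewise, $\mathrm{Tr}_2\mathcal R'=\mathcal D_y$ for some $y$, and complete positivity gives $y\ge-1/(d^2-1)$. The channel $\mathcal R'$ is a covariant symmetric $1\to2$ cloner, and every such cloner has $y\le(d+2)/(2d+2)$ [22]. Therefore
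$$
F_e(\mathcal E'\mathcal R')=\frac1{d^2}+\Big(1-\frac1{d^2}\Big)xy\le\frac{d+1}{2d}.
$$

It remains to consider $\tilde U_w=\bar U_w$. For $d=2$, this differs from the previous case by a unitary change of basis. For $d\ge4$, repeat the argument with $\Theta\mathcal E$ and $\mathcal R\Theta$. We still have $|x|\le1$. Now $\mathcal D_y\Theta$ is CP, which forces $|y|\le1/(d-1)\le1/3$, so the same bound holds. ∎

## E Memory states after a rare outcome

We use V. Markov's inequality [23]. It states that a real polynomial of degree at most $K$, bounded by $1$ on $[-1,1]$, has $j$-th derivative bounded there by
$$
T_K^{(j)}(1)=\frac{\prod_{i=0}^{j-1}(K^2-i^2)}{(2j-1)!!},
$$
where $T_K$ is the Chebyshev polynomial. Rescale the interval and use $(2j)!=2^jj!\,(2j-1)!!$. A real polynomial $\sum_{j\le K}c_ju^j$ that is bounded by $1$ on $[0,1]$ then satisfies
$$
|c_j|\le\frac{(2K)^{2j}}{(2j)!}. \tag{14}
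$$

*Proof of Result 3.* With $N=2d$, Eqs. (1) and (3) give
$$
n_{K+1}\ge\binom{N-2+K}{N-2}^2\ge\Big(1+\frac K{N-2}\Big)^{2(N-2)}\ge4D^2.
$$
So Proposition 1 applies with $\theta\le1/2$, and our choice of $L$ gives $\eta D\le\gamma t\le1$. In particular, $\|F(\psi)\|_1\le2$ for all $\psi$.

For $z\in\mathbb C^d$ with $\|z\|\le1$, let $\psi(z)=\sqrt{1-\|z\|^2}\,|0\rangle|0\rangle+|1\rangle|z\rangle$. The phase of $\chi$ in the challenge is uniform and independent of $(\hat\chi,S,s)$. Hence Eq. (2) holds with
$$
f(\chi)=\mathbb E_\phi\,\mathcal I_1\big(\rho_L(\psi(e^{i\phi}\sqrt t\,\chi))\big),
$$
where $\phi$ is a uniform angle. Define $G(z)=\mathbb E_\phi\,\mathcal I_1(F(\psi(e^{i\phi}z)))$. Then $\|G(z)\|_1\le2$, and
$$
-\eta\,\mathcal I_1(\mathbb 1)\le f(\chi)-G(\sqrt t\,\chi)\le\eta\,\mathcal I_1(\mathbb 1). \tag{15}
$$

The average over $\phi$ keeps only monomials of equal degree $j$ in $z$ and $\bar z$. Since $F$ has bidegree $(K,K)$, each such monomial comes with the factor $(1-\|z\|^2)^{K-j}$. Thus $G=\sum_{j=0}^KG_j$, where $G_j$ is a Hermitian matrix-valued polynomial of bidegree $(j,j)$ on $\mathbb C^d$. For unit vectors $\chi$,
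$$
G(\sqrt u\,\chi)=\sum_{j=0}^Ku^jG_j(\chi),\qquad 0\le u\le1.
$$
Applying Eq. (14) to $u\mapsto\frac12\mathrm{Tr}[YG(\sqrt u\chi)]$, for every Hermitian contraction $Y$, gives
$$
\|G_j(\chi)\|_1\le\frac{2(2K)^{2j}}{(2j)!}. \tag{16}
$$

Next we dominate each $G_j$ by an operator that does not depend on $\chi$. The scalar polynomials of bidegree $(j,j)$ on the unit sphere of $\mathbb C^d$ form a space of dimension $\binom{d+j-1}j^2\le d^{2j}$. This space is invariant under $\mathrm U(d)$ and under complex conjugation. Its reproducing kernel $k_j$ is therefore real and bounded by $d^{2j}$ in absolute value. Writing $|X|=(X^\dagger X)^{1/2}$, we get
$$
G_j(\chi)=\mathbb E_\varphi\big[k_j(\chi,\varphi)G_j(\varphi)\big]\le d^{2j}\,\mathbb E_\varphi|G_j(\varphi)|=:Z_j.
$$

Define
$$
\mathcal R_0(\hat\chi)=G_0+tG_1(\chi)+\sum_{j=2}^Kt^jZ_j+\eta\,\mathcal I_1(\mathbb 1).
$$
The term $G_1(\chi)$ is linear in $\hat\chi$, and the other terms are constant. So $\mathcal R_0$ extends to a linear map on $M_d$. By Eq. (15), $\mathcal R_0(\hat\chi)\ge f(\chi)$.

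It remains to bound the excess trace. Put $x=2Kd\sqrt t$. Then $x^2=4\gamma/(Kd)^2\le1$. We use Eqs. (15) and (16), the bound $d^{-2j}\le1/16$ for $j\geq2$, and $\cosh1-\frac32<\frac1{23}$. These give
$$
\begin{aligned}
\mathrm{Tr}[\mathcal R_0(\hat\chi)-f(\chi)]&\le\frac{17}8\sum_{j\ge2}\frac{x^{2j}}{(2j)!}+2\eta D\le\frac{17}{8\cdot23}\,x^4+2\gamma t\\
&\le2(Kd)^4t^2+2\gamma t=4\gamma t.
\end{aligned}
$$
Proposition 2 with $\Delta=4\gamma t$ proves the result. ∎
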